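# Stability properties of ultradifferentiable classes without hypotheses on the weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainer and Schindl proved that inverse closedness and stability under composition, inversion and solving ODEs are equivalent for weight matrix classes that are closed under differentiation and contain the analytic functions. We show that closure under differentiation is superfluous. More generally, for any class defined by growth bounds on the derivatives, closure under reciprocals, inverse mappings, solving ODEs and flows are equivalent. They hold exactly when the class is closed under composition and strictly contains the entire functions. We also determine the exact loss of regularity when they fail.

## 1. Introduction

### Setting

Sequences are indexed by $k\ge0$. Write $A\preceq B$ if $A_k\le C^{k+1}B_k$ for some $C$, write $A\approx B$ if $A\preceq B\preceq A$, and write $A\lhd B$ if $(A_k/B_k)^{1/k}\to0$. For a smooth map $f$ between open subsets of Euclidean spaces and a compact set $K$ in its domain, put
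$$a_k(f,K)=\sup_{x\in K}\|f^{(k)}(x)\|/k!.$$

A *growth ideal* is a nonempty set $\mathcal A$ of positive sequences that is closed under addition and contains every positive $B\preceq A\in\mathcal A$. Its *growth class* $\mathcal E_{\mathcal A}$ consists of the smooth maps $f$ such that each sequence $a(f,K)$ is bounded above by a member of $\mathcal A$. Every growth class contains the polynomials and is closed under sums, tuples and composition with affine maps.

The ideal $\{A\preceq\mathbf 1\}$ gives $C^\omega$. The ideal $\{A\lhd\mathbf 1\}$ gives the class $\mathcal O$ of maps that are locally restrictions of entire maps. For an increasing family $\mathfrak M=(M^\lambda)_{\lambda\in\Lambda}$, $\Lambda\subseteq\mathbb R$, of positive sequences, the ideals
$$\{A: A\preceq M\text{ for some }M\in\mathfrak M\},\qquad \{A: A\lhd M\text{ for all }M\in\mathfrak M\}$$
give the Roumieu class $\mathcal E^{\{\mathfrak M\}}$ and the Beurling class $\mathcal E^{(\mathfrak M)}$. We write $\mathcal E^{[\mathfrak M]}$ for either. Nonempty intersections and directed unions of growth ideals, countable or not, are again growth ideals.

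For growth classes $\mathcal F\subseteq\mathcal G$, consider these properties of the pair $(\mathcal F,\mathcal G)$.

- **(R)** If $f\in\mathcal F$ is real valued and nowhere zero, then $1/f\in\mathcal G$.
- **(D)** If $f\in\mathcal F$, then all solutions of $y'=f(t,y)$ are in $\mathcal G$.
- **(I)** If $f\in\mathcal F$ and $f'(x_0)$ is invertible, then the local inverse is in $\mathcal G$ near $f(x_0)$.
- **(F)** The flow $(t,x)\mapsto\Phi(t,x)$ of every vector field in $\mathcal F$ is in $\mathcal G$.
- **(C)** The composite of any two maps in $\mathcal F$ is in $\mathcal G$.

We say that $\mathcal F$ has a property if $(\mathcal F,\mathcal F)$ has it. We call $\mathcal F$ *stable* if it has all five.

The notation $\alpha\vDash k$ means that $\alpha=(\alpha_1,\dots,\alpha_p)$ is a tuple of positive integers, of any length $p$, with sum $k$. For a positive sequence $L$ put $\widehat L_0=L^\circ_0=1$ and
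$$\widehat L_k=\max\{1,L_1,L_2^{1/2},\dots,L_k^{1/k}\}^k,\qquad L_k^\circ=\max_{\alpha\vDash k}L_pL_{\alpha_1}\cdots L_{\alpha_p}.$$
Both operations preserve $\le$ and $\preceq$.

A sequence $M$ is *weakly log-convex* if $(k!M_k)$ is log-convex. As in [RS2], $\mathfrak M$ is a *weight matrix* if each $M\in\mathfrak M$ is weakly log-convex and $(k!M_k)^{1/k}\to\infty$. The standard conditions on a weight matrix are
$$\text{(rai)}\quad M_j^{1/j}\le CN_k^{1/k}\ \ (1\le j\le k),\qquad\qquad\text{(FdB)}\quad M^\circ\preceq N.$$
The quantifiers over $\mathfrak M$ are $\forall M\,\exists N$ in the Roumieu case and $\forall N\,\exists M$ in the Beurling case. The constant $C$ may depend on $M$ and $N$.

### Previous results

For a single sequence, the characterization of (R) by (rai) is due to Rudin [Ru], Bruna [Br] and Siddiqi [S]. Komatsu [K1, K2] and Yamanaka [Y] gave sufficient conditions for (I), (D) and (F). Fernández and Galbis [FG] treated composition for weight functions.

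Building on [RS1], Rainer and Schindl [RS2, Theorems 5 and 6] proved that (rai), (FdB), (C), (D), (I) and (R) are equivalent for weight matrices. They assume that the class is **closed under differentiation** and that each $\mathcal E^{[M]}$, $M\in\mathfrak M$, **contains $C^\omega$**. Closure under differentiation is still used to pass from (rai) to (FdB) in [Ra] and [JMSS]. For a single sequence it forces $M_k\le C^{k^2+1}$.

The strongest results I know without this assumption are due to Pöschel [P]. For the Roumieu class of one weakly log-convex sequence, he shows (R)⇔(rai) and (C)⇔(I)⇔(FdB), and he proves (F) under a strict form of (FdB). He obtains (R)⇒(C) only under closure under differentiation, and states in [P, §3] that (rai) does not imply (FdB) in general.

We prove that (rai) does imply (FdB) for weakly log-convex sequences. Because this conflicts with the statement in [P], Section 8 gives a second, independent proof.

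### New results

For any positive sequence $A$, define its Cartan–Mandelbrojt regularization (cf. [M]) by
$$S(n)=\max_{0\le j\le n}\frac{n^j}{j!A_j},\qquad A^\flat_k=\sup_{n\ge\max(1,k)}\frac{n^k}{k!\,S(n)},$$
where $n$ runs through integers. Then $0<A^\flat\le A$, and $A^\flat$ increases with $A$.

**Theorem A.** *For every growth class $\mathcal F=\mathcal E_{\mathcal A}$, each of the following is equivalent to stability:*

1. *$\mathcal F$ has any one of the properties* (R), (D), (I), (F);
2. *$\mathcal F$ has* (C) *and $\mathcal O\subsetneq\mathcal F$;*
3. *$\widehat{A^\flat}\in\mathcal A$ for all $A\in\mathcal A$.*

*In* (D) *it suffices, as in* [RS2]*, to use globally defined right-hand sides. Property* (C) *alone holds if and only if $(A^\flat)^\circ\in\mathcal A$ for all $A\in\mathcal A$.*

The next theorem gives the exact loss of regularity for unstable classes. Let $\widehat{\mathcal F}$ be the class of the growth ideal $\{B:B\preceq\widehat{A^\flat}\text{ for some }A\in\mathcal A\}$.

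**Theorem B.** *The class $\widehat{\mathcal F}$ is stable and contains $\mathcal F$ and $C^\omega$. For any growth class $\mathcal G\supseteq\mathcal F$, each of* (R), (D), (I), (F) *for the pair $(\mathcal F,\mathcal G)$ is equivalent to $\widehat{\mathcal F}\subseteq\mathcal G$. If $C^\omega\subseteq\mathcal F$, so is* (C).

**Theorem C.** *Let $\mathfrak M$ be any weight matrix.*

1. *$\mathcal E^{[\mathfrak M]}$ has* (C) *if and only if* (FdB) *holds.*
2. *$\mathcal E^{\{\mathfrak M\}}$ is stable if and only if* (rai) *holds.*
3. *$\mathcal E^{(\mathfrak M)}$ is stable if and only if* (rai) *holds and $M_k^{1/k}\to\infty$ for all $M\in\mathfrak M$.*

*In particular, Theorems 5 and 6 of* [RS2] *hold without closure under differentiation.*

**Theorem D.** *Let $M$ be an arbitrary positive sequence. For $\mathcal E^{\{M\}}$ the five properties are equivalent. The same holds for $\mathcal E^{(M)}$, except when $\mathcal E^{(M)}=\mathcal O$, which has only* (C).

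**Corollary E.** *A growth class that contains the Roumieu class of $(q^{k^2})_k$ for some $q>1$ is stable.*

The main new ingredient is Lemma 3. Section 2 adapts classical arguments of Cartan, Gorny and Mandelbrojt (see [M]) and of Bang [Ba]. Section 4 uses Komatsu's idea of choosing a separate majorant for each order of differentiation. The use of test functions with aligned phases in Sections 5 and 6 follows [Ru, S, P].

## 2. Regularization and test functions

We identify $\mathbb C$ with $\mathbb R^2$ and write $[g]_k=g^{(k)}(0)/k!$. For a complex polynomial $P$ of degree at most $m$, Bernstein's classical growth inequality gives
$$|P(z)|\le\big(|z|+\sqrt{1+|z|^2}\big)^m\max_{[-1,1]}|P|\le e^{m|z|}\max_{[-1,1]}|P|.\tag{1}$$
Cauchy's estimate on the circle $|z|=l/m$, followed by rescaling, yields
$$|P^{(l)}(0)|\le(em/h)^l\max_{[-h,h]}|P|\qquad(l,m\ge1).\tag{2}$$

**Lemma 1.** *If $f\in\mathcal E_{\mathcal A}$ and $K$ is compact, then $a(f,K)\preceq A^\flat$ for some $A\in\mathcal A$.*

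*Proof.* Choose $0<\delta\le1$ and $A\in\mathcal A$ bounding $a(f,\cdot)$ on the closed $\delta$-neighbourhood of $K$. Restrict to lines, apply linear functionals, and use polarization, which costs a factor $e^k$. It then suffices to bound $\phi^{(k)}(0)$, $k\ge1$, for a real function with $|\phi^{(j)}|\le N_j:=j!A_j$ on $[-\delta,\delta]$.

Let $0\le p<k<q\le n$. Put $m=q-p$ and $h=\delta m/(en)$. The Taylor polynomial of $\phi^{(p)}$ of degree $m-1$ is bounded on $[-h,h]$ by
$$N_p+h^mN_q/m!\le N_p+n^{-m}N_q.$$
So (2) gives, with $\gamma=e^2/\delta$,
$$|\phi^{(k)}(0)|\le\gamma^k\big(n^{k-p}N_p+n^{k-q}N_q\big).\tag{3}$$

Put $u=|\phi^{(k)}(0)|/(4\gamma)^k$, so that $u\le N_k$. Let $n\ge k$ be the least integer such that $un^{j-k}\le N_j$ for all $j\le k$. We claim that this inequality holds for all $j\le n$.

Otherwise $N_q<un^{q-k}$ for some $k<q\le n$. Then $n>k$, so minimality gives $p<k$ with $N_p<u(n-1)^{p-k}\le2^kun^{p-k}$. Now (3) yields $4^ku<(2^k+1)u$, which is impossible.

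The claim says that $u\le n^k/S(n)$. Hence $u\le k!A_k^\flat$. ∎

Fix a positive sequence $A$. For $d\in\{0,2\}$ set
$$L^{(d)}_k=\sup_{n\ge\max(1,k+d)}\frac{n^k}{k!\,S(n)},\qquad L=L^{(0)}=A^\flat,\qquad L'=L^{(2)}.$$
Since $n^j/j!$ is nondecreasing in $j$ for $j\le n$, we have
$$L'_k\le\min(L_k,L_{k+1},L_{k+2}).\tag{4}$$

**Lemma 2.** *For $d\in\{0,2\}$ there is a smooth function $g:(-\frac16,\frac16)\to\mathbb C$ such that, for all $j$,*
$$|g^{(j)}|/j!\le2^{j+2}L_j^{(d)},\qquad [g]_j=i^jc_j,\qquad c_j\ge2^{-j-1}L_j^{(d)}.$$

*Proof.* For each $m\ge0$ choose $n_m\ge\max(1,m+d)$ attaining at least half the supremum that defines $L^{(d)}_m$. Let $E_n(z)=\sum_{j\le n}z^j/j!$ and
$$g(x)=\sum_{m\ge0}2^{-m}\,\frac{E_{n_m-d}(in_mx)}{S(n_m)}.\tag{5}$$
The $j$th derivative of $E_{n-d}(inx)$ vanishes if $j>n-d$. Otherwise it equals $(in)^jE_{p-1}(inx)$, where $p=n-d-j+1$.

If $p\ge n/2$, Taylor's formula gives $|E_{p-1}(inx)|\le1+(n/6)^p/p!\le2$. If $p<n/2$, then $n<2j+2$, so $|E_{p-1}(inx)|\le e^{n/6}\le2^{j+1}$. This proves uniform convergence of all differentiated series, and the upper bound.

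Every term of (5) contributes a nonnegative amount to $c_j$. The term $m=j$ gives the lower bound. ∎

Taking $d=0$, we obtain
$$\mathcal E_{\mathcal A}\subseteq\mathcal E_{\mathcal B}\ \Longrightarrow\ A^\flat\in\mathcal B\ \text{ for all }A\in\mathcal A.\tag{6}$$

We also record that
$$M^\flat\approx M\quad\text{if $M$ is weakly log-convex.}\tag{7}$$
To see this, let $N_j=j!M_j$ and $k\ge1$. By convexity there is $t>0$ with $t^j/N_j\le t^k/N_k$ for all $j$. If $t\ge k$, take $n=\lfloor t\rfloor$; then $S(n)\le t^k/N_k\le(2n)^k/N_k$. If $t<k$, take $n=k$; then $S(n)\le(n/t)^kt^k/N_k=n^k/N_k$. In both cases $M_k^\flat\ge2^{-k}M_k$.

## 3. The key lemma

Keep $A,L,L'$ as above. Define $\Pi_0=1$ and
$$\rho_k=\max\big(\{1\}\cup\{L_j^{1/(j-1)}:2\le j\le k\}\big),\qquad L^*_k=\rho_k^{\,k-1},\qquad \Pi_k=\max_{\alpha\vDash k}L'_{\alpha_1-1}\cdots L'_{\alpha_p-1}.$$
The sequence $L^*$ will bound the results of all five operations from above, while test functions will give $\Pi$ as a lower bound. The two differ by shifts of indices, which are usually handled by closure under differentiation. The lemma shows that no such hypothesis is needed.

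**Lemma 3.** $\ \widehat L\approx L^*\approx L+\Pi$.

*Proof.* By (4), $L'_{m-1}\le L_m\le\widehat L_k^{\,m/k}$ for $1\le m\le k$. Hence $L+\Pi\preceq\widehat L$. For $2\le j\le k$ we have $L_j^{k/j}\le\rho_k^{k-k/j}\le\rho_k^{k-1}$. Hence $\widehat L\preceq L^*$.

Since $\rho_k\ge1$, it remains to prove
$$\rho_k\le C\max\big(L_k^{1/(k-1)},\Pi_k^{1/k}\big)\qquad(k\ge2).\tag{8}$$
In this proof $c,C>0$ depend only on $A$ and may change from line to line. As $\Pi_k^{1/k}\ge L_0'$, inequality (8) holds whenever $\rho_k$ is bounded by such a constant.

We may therefore assume that $\rho_k=L_j^{1/(j-1)}$ with $2\le j\le k$. Choose $n\ge j$ with $L_j\le2n^j/(j!S(n))$. Put
$$\beta=2eA_2,\qquad v=\log\big(\beta S(n)/n\big).$$
The term of index $2$ in the definition of $S(n)$ gives $S(n)\ge n^2/(2A_2)$. Consequently
$$v\ge1+\log n.\tag{9}$$
This inequality will absorb the shifts of indices.

We have $n^m/(m!S(n))=\beta n^{m-1}e^{-v}/m!$. For $m\ge2$ and $s=m-1$, we also have $(s/e)^s\le m!\le m^{m-1}\le(2s)^s$. Thus
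$$c\,\psi(m-1)\le\Big(\frac{n^m}{m!\,S(n)}\Big)^{1/(m-1)}\le C\,\psi(m-1),\qquad\text{where }\psi(s)=\frac ns\,e^{-v/s}.\tag{10}$$
The function $\psi$ increases on $(0,v]$, and its maximum is $\psi(v)=n/(ev)$. Hence
$$\rho_k\le C\psi(j-1)\le Cn/v.\tag{11}$$
If $n<6v$, we are done. Assume $n\ge6v$.

*Case 1: $k\le v+1$.* Then $k\le n$. By monotonicity of $\psi$ and (10),
$$\rho_k\le C\psi(k-1)\le CL_k^{1/(k-1)}.$$

*Case 2: $k>v+1$.* Then $l:=\lceil v\rceil+1\le k$, so there is $\alpha\vDash k$ with all parts in $[l,2l-1]$. If $m+1$ is one of the parts, then $v\le m\le4v$ and $m+2\le n$. Using first (9) and then $v\le m$, we get
$$L'_m\ge\beta\Big(\frac n{4v}\Big)^{m-1}e^{-v}\ge\beta\Big(\frac n{4v}\Big)^{m+1}n^{-2}e^{-v}\ge\beta\Big(\frac n{4v}\Big)^{m+1}e^{-3v}\ge\Big(\frac{cn}{v}\Big)^{m+1}.$$
Multiplying over the parts gives $\Pi_k\ge(cn/v)^k$. Together with (11), this proves (8). ∎

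## 4. The class $\widehat{\mathcal F}$ is stable

The class $\widehat{\mathcal F}$ contains $C^\omega$ because $\widehat L\ge\mathbf 1$. It contains $\mathcal F$ by Lemma 1.

Consider finitely many maps in $\widehat{\mathcal F}$, each on a given compact set. By Lemma 3 they satisfy $a_j\le C^{j+1}\rho_j^{j-1}$ for one $A\in\mathcal A$ and one $C\ge1$. Fix $k\ge1$, and put $r=C\rho_k$ and $b=C^2$. Since $(\rho_j)$ is nondecreasing,
$$a_j\le b\,r^{j-1}\qquad(1\le j\le k).\tag{12}$$
For each operation we show that the resulting map satisfies $a_k\le C_1^kr^{k-1}$, with $C_1$ independent of $k$. Its sequence is then $\preceq L^*$, so the map is in $\widehat{\mathcal F}$ by Lemma 3.

Let $g$ be smooth, let $f$ satisfy (12) on $g(K)$, and put $u_j=a_j(g,K)/r^{j-1}$. For $\alpha\vDash j$ we have $(p-1)+\sum_\ell(\alpha_\ell-1)=j-1$. Hence Faà di Bruno's formula gives
$$\frac{a_j(f\circ g,K)}{r^{j-1}}\le b\sum_{\alpha\vDash j}u_{\alpha_1}\cdots u_{\alpha_p}\qquad(1\le j\le k).\tag{13}$$

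**Composition and reciprocals.** If $g$ also satisfies (12), the right side of (13) for $j=k$ is at most $2^kb^{k+1}$. This proves (C). Composing with $x\mapsto1/x$ gives (R).

**Inverses.** Let $g$ be a smooth local inverse of $f$. Enlarge $b$, independently of $k$, so that $u_1\le b$. In the identity $(f\circ g)^{(j)}=0$, $j\ge2$, isolate the term $f'(g)g^{(j)}$ and multiply by $g'=f'(g)^{-1}$. This gives
$$u_j\le b^2\sum_{\alpha\vDash j,\ p\ge2}u_{\alpha_1}\cdots u_{\alpha_p}\qquad(2\le j\le k).$$
Put $z=1/(8b^3)$ and $V_m=\sum_{j=1}^mu_jz^j$. Then $V_1\le bz$. If $m\le k$ and $V_{m-1}\le2bz$, then
$$V_m\le bz+b^2\sum_{p\ge2}V_{m-1}^p\le bz+8b^4z^2=2bz.$$
Thus $V_k\le1$ and $u_k\le z^{-k}$. This proves (I).

**Flows and ODEs.** The flow of $f$ is a component of the time-one map of the field $(s,y)\mapsto(0,sf(y))$. That field is in $\widehat{\mathcal F}$ by (C), so it suffices to treat time-one maps.

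Let $g_t$ be the flow of $f\in\widehat{\mathcal F}$, and let $K$ be compact in the domain of $g_1$. Take (12) for $f$ on the compact set $\bigcup_{0\le t\le1}g_t(K)$. For $x\in K$ put
$$z=e^{-2b}/4,\qquad V(t)=\sum_{j=1}^ka_j(g_t,\{x\})\,r^{1-j}z^j.$$
The equation $g_t=\mathrm{id}+\int_0^tf\circ g_\tau\,d\tau$ and (13) give
$$V(t)\le z+b\int_0^t\sum_{p=1}^kV(\tau)^p\,d\tau.$$
As long as $V\le1/2$, Gronwall's inequality gives $V(t)\le ze^{2bt}\le1/4$. By continuity this bound holds on all of $[0,1]$. So $a_k(g_1,K)\le z^{-k}r^{k-1}$, which proves (F).

For any pair of growth classes, (F) implies (D): add the equation $t'=1$ and restrict the flow to a line. Hence $\widehat{\mathcal F}$ is stable.

## 5. Proof of Theorem B

Let $\mathcal F=\mathcal E_{\mathcal A}\subseteq\mathcal G=\mathcal E_{\mathcal B}$. By Section 4, $\widehat{\mathcal F}\subseteq\mathcal G$ implies all five properties for the pair. Moreover (F) implies (D), and (C) implies (R) when $C^\omega\subseteq\mathcal F$. So Theorem B follows from the next proposition.

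**Proposition 4.** *If $(\mathcal F,\mathcal G)$ has* (R), (D) *or* (I)*, then $\widehat{A^\flat}\in\mathcal B$ for all $A\in\mathcal A$. If $\mathcal F=\mathcal G$, globally defined right-hand sides suffice in* (D).

*Proof.* By (6), $L=A^\flat\in\mathcal B$. By Lemma 3 it suffices to show that $\Pi\in\mathcal B$.

Take $g$ from Lemma 2 with $d=2$, and put $G(x)=i\int_0^xg$. The maps
$$(x,w)\mapsto g(x)w^2,\qquad(x,w)\mapsto G(x)w\qquad(w\in\mathbb C)$$
belong to $\mathcal F$. Indeed, their derivatives of order $k\ge2$ involve only $g^{(k)},g^{(k-1)},g^{(k-2)}$, so the Leibniz rule and (4) give bounds $\preceq L$.

Choose an open interval $J\ni0$ on which $|G|<1/4$, and let $h=1/(1-G)$ on $J$. We have $[G]_m=i^mc_{m-1}/m$ and $c_{m-1}/m\ge4^{-m}L'_{m-1}$. Therefore, for $k\ge1$,
$$|[h]_k|=\sum_{\alpha\vDash k}\prod_{\ell=1}^p\frac{c_{\alpha_\ell-1}}{\alpha_\ell}\ge4^{-k}\Pi_k.\tag{14}$$
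It remains to bound $(|[h]_k|)_k$ by a member of $\mathcal B$.

*Assume* (D). The function $h$ solves $w'=ig(x)w^2$, a real system of two equations. So $h\in\mathcal G$.

*Assume* (I). The map $(x,w)\mapsto(x,(1-G(x))w)$ is an $\mathcal F$-diffeomorphism of $J\times\mathbb C$ fixing $(0,1)$. Its inverse is $(x,w)\mapsto(x,h(x)w)$. Setting $w=1$ shows that $h\in\mathcal G$ near $0$.

*Assume* (R). The real function
$$H(x,s)=\big(1-\operatorname{Re}G(x)-s\operatorname{Im}G(x)\big)^{-1}$$
belongs to $\mathcal G$ on $J\times(-2,2)$. Since $G(0)=0$, the coefficient $P_k(s)=[H(\cdot,s)]_k$ is a polynomial of degree at most $k$, and $P_k(i)=[h]_k$. By (1),
$$|[h]_k|\le e^ka_k\big(H,\{0\}\times[-1,1]\big).$$

Finally, let $\mathcal F=\mathcal G$ and assume (D) only for globally defined right-hand sides. The solution $1/(1-x)$ of $y'=y^2$ shows that $\mathbf 1\in\mathcal A$. Replace each $E_{n_m-2}$ in (5) by the exponential function. This can only increase the $c_j$. The new function satisfies, on all of $\mathbb R$,
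$$\frac{|g^{(j)}|}{j!}\le2\sup_{n\ge1}\frac{n^j}{j!S(n)}\le2L'_j+2A_0e^{j+1},$$
because $S(n)\ge1/A_0$ and $n^j/j!\le e^{j+1}$ for $n\le j+1$. So $ig(x)w^2$ belongs to $\mathcal F$ on $\mathbb R\times\mathbb C$, and the same argument applies. ∎

## 6. Proof of Theorem A and Corollary E

Proposition 4 gives 1⇒3. If 3 holds, then $\widehat{\mathcal F}=\mathcal F$, so $\mathcal F$ is stable and contains $C^\omega$. Thus 1, 3 and stability are equivalent, and they imply 2.

**The criterion for (C).** Suppose $(A^\flat)^\circ\in\mathcal A$ for all $A\in\mathcal A$. For $f,g\in\mathcal F$ and compact $K$, Lemma 1 gives $L=A^\flat$ with $a(g,K)\preceq L$ and $a(f,g(K))\preceq L$. Faà di Bruno's formula then gives $a(f\circ g,K)\preceq L^\circ$. So (C) holds.

Conversely, assume (C) and let $A\in\mathcal A$. Take $g$ from Lemma 2 with $d=0$, and put $u=-i(g-g(0))$. Since $\mathcal F$ contains the polynomials, the map
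$$H(x,s)=g\big(\operatorname{Re}u(x)+s\operatorname{Im}u(x)\big)$$
belongs to $\mathcal F$ near $\{0\}\times[-1,1]$. Again $P_k(s)=[H(\cdot,s)]_k$ is a polynomial of degree at most $k$. Its value at $s=i$ is the $k$th coefficient of the formal series $\sum_pc_p(g-g(0))^p$. Hence, for $k\ge1$,
$$|P_k(i)|=\sum_{\alpha\vDash k}c_pc_{\alpha_1}\cdots c_{\alpha_p}\ge2^{-3k-1}L_k^\circ.$$
By (1), $L^\circ\preceq a(H,\{0\}\times[-1,1])$, so $L^\circ\in\mathcal A$.

**Proof of 2⇒1.** It suffices to show $\mathbf 1\in\mathcal A$, since (C) then implies (R).

As $\mathcal F\not\subseteq\mathcal O$, Lemma 1 gives $A\in\mathcal A$, $\eta>0$ and an infinite set $Z$ of positive integers with $A^\flat_j\ge\eta^j$ for $j\in Z$. Decreasing $\eta$, we may assume $1\in Z$.

Let $\nu(k)$ be the least number of elements of $Z$, repetitions allowed, with sum $k$. For each $j\in Z$ we have $\nu(k)\le k/j+j$, so $\nu(k)/k\to0$. Therefore
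$$\kappa(n)=\min\big(\{n^2\}\cup\{k:\nu(k)=n\}\big)$$
satisfies $\kappa(n)/n\to\infty$. The function $\sum_{n\ge1}e^{-\kappa(n)}x^n$ is thus entire, and so lies in $\mathcal F$.

By Lemma 1 we can enlarge $A$ within $\mathcal A$ so that also $A^\flat_n\ge c^ne^{-\kappa(n)}$ for all $n\ge1$, with some $0<c\le1$. Since $\kappa(\nu(k))\le k$ and $\nu(k)\le k$,
$$(A^\flat)^\circ_k\ge A^\flat_{\nu(k)}\,\eta^k\ge(c\eta/e)^k.$$
The criterion for (C) now gives $\mathbf 1\in\mathcal A$. This proves Theorem A. ∎

**Proof of Corollary E.** By (6) and (7), $Q=(q^{k^2})_k\in\mathcal A$. Fix $A\in\mathcal A$ and $b\ge2$ with $q^b\ge e$. For $k$ with $\rho_k>1$, take $j,n,v,\psi$ as in the proof of Lemma 3. We use (9)–(11), with constants now also depending on $b$.

- If $n<bv$, then $\rho_k\le C$.
- If $k\ge bv$, then $\rho_k\le Cn\le Ce^v\le Cq^k$.
- Otherwise $k<bv\le n$. Then $\psi(j-1)\le b\,\psi(k-1)$: this follows from monotonicity if $k-1\le v$, and from $\psi(k-1)\ge n/(ebv)$ if $k-1>v$. So $\rho_k\le CL_k^{1/(k-1)}$.

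Hence $\widehat L\approx L^*\preceq L+Q\in\mathcal A$, and Theorem A applies. ∎

## 7. Weight matrices and single sequences

**Proof of Theorem C.** Let $\Theta$ denote either $M\mapsto\widehat M$ or $M\mapsto M^\circ$. The inequality in (rai) is equivalent to $\widehat M\preceq N$, because its case $j=1$ bounds $N_k^{1/k}$ from below. By Theorem A, we only have to translate the condition
$$\Theta(A^\flat)\in\mathcal A\quad\text{for all }A\in\mathcal A.\tag{15}$$

*Roumieu case.* By (7) and monotonicity, (15) says exactly that for every $M\in\mathfrak M$ there is $N\in\mathfrak M$ with $\Theta M\preceq N$.

*Beurling case, sufficiency.* Let $A\in\mathcal A$ and $N\in\mathfrak M$, and choose $M\in\mathfrak M$ with $\Theta M\preceq N$. For each $\varepsilon>0$ we have $A_j\le C_\varepsilon\varepsilon^jM_j$. Since $A\lhd M$, also $C_\varepsilon^pA_p\le C'_\varepsilon M_p$. Thus $A_k^\circ\le C'_\varepsilon\varepsilon^kM_k^\circ$, and (FdB) gives $A^\circ\lhd N$.

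Similarly, $A\lhd M$ gives $\widehat A_k^{\,1/k}\le\max(C''_\varepsilon,\varepsilon\widehat M_k^{\,1/k})$. So (rai) and $N_k^{1/k}\to\infty$ give $\widehat A\lhd N$. As $A^\flat\le A$, condition (15) follows in both cases.

*Beurling case, necessity.* Stability implies $\mathbf 1\in\mathcal A$, that is, $N_k^{1/k}\to\infty$ for all $N\in\mathfrak M$.

Now suppose that some $N\in\mathfrak M$ satisfies $\Theta M\not\preceq N$ for every $M\in\mathfrak M$. We show that (15) fails. Choose $M^{(1)}\ge M^{(2)}\ge\cdots$ in $\mathfrak M$ such that every member of $\mathfrak M$ dominates one of them. Choose $k_n\ge n$ with
$$(\Theta M^{(n)})_{k_n}\ge n^{3k_n}N_{k_n}.$$
For $1\le j\le k_n$, log-convexity gives a positive geometric sequence $(\ell^{n,j}_m)_m$ such that $\ell_m^{n,j}\le n^{-m}m!M^{(n)}_m$ for all $m$, with equality at $m=j$. Put
$$A_m=\sup_{n,j}\ell^{n,j}_m/m!\ \le M^{(1)}_m.$$
This sequence is weakly log-convex, so $A^\flat\approx A$.

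For fixed $n_0$, the terms with $n\ge n_0$ are at most $n_0^{-m}M_m^{(n_0)}$. The finitely many other terms are $\lhd M$ for all $M\in\mathfrak M$, since $(m!M_m)^{1/m}\to\infty$. Hence $A\in\mathcal A$.

On the other hand, $A_j\ge n^{-j}M_j^{(n)}$ for $1\le j\le k_n$. Therefore
$$(\Theta A)_{k_n}\ge n^{-2k_n}(\Theta M^{(n)})_{k_n}\ge n^{k_n}N_{k_n},$$
and (15) fails.

Finally, if $C^\omega\subseteq\mathcal E^{[\mathfrak M]}$, then parts 1–3 and Theorem A show that the six conditions of [RS2] are equivalent. ∎

**Proof of Theorem D.** Suppose $\mathcal E^{[M]}$ has (C). We show that $\mathbf 1\preceq M$. The space $X=\mathcal E^{(M)}(\mathbb R)$ is a Fréchet space with the seminorms
$$\|f\|_T=\sup_kT^ka_k(f,[-T,T])/M_k,\qquad T=1,2,\dots$$
In both the Roumieu and the Beurling case, (C) implies that $X$ is the union of the closed, absolutely convex sets
$$\big\{f\in X:\ |[f(x+x^2)]_k|\le m^{k+1}M_k\text{ for all }k\big\},\qquad m=1,2,\dots$$
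By Baire's theorem, one of them is a neighbourhood of $0$. So there are $C,T\ge1$ such that
$$|[f(x+x^2)]_k|\le C^{k+1}M_k\|f\|_T\qquad(f\in X,\ k\ge0).$$

Take $f=x^n$ with $n\ge1$, and put $\mu_n=\min_{j\le n}M_j$. Then $\|f\|_T\le(2T)^n/\mu_n$, while $[(x+x^2)^n]_k\ge1$ for $n\le k\le2n$. Hence $\mu_{2n}\ge B^{-n}\mu_n$ with $B=2TC^3$. Iterating gives $\mu_{2^p}\ge B^{-2^p}\mu_1$, and so $M_k\ge B^{-2k}\mu_1$ for all $k$.

Thus $C^\omega\subseteq\mathcal E^{\{M\}}$ and $\mathcal O\subseteq\mathcal E^{(M)}$. By Theorem A, the class $\mathcal E^{[M]}$ is stable unless it is the Beurling class and equals $\mathcal O$. The class $\mathcal O$ has (C), and by Theorem A it has none of the other four properties. The remaining implications are contained in Theorem A. ∎

## 8. A direct proof that (rai) implies (FdB)

This section is independent of the preceding ones. Let $b_k=\log(k!M_k)$ be convex, and assume $M_j^{1/j}\le CM_k^{1/k}$ for $1\le j\le k$. We claim that
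$$M_j^{1/(j-1)}\le C'M_k^{1/(k-1)}\qquad(2\le j\le k).\tag{16}$$
This implies (FdB), because $(p-1)+\sum_\ell(\alpha_\ell-1)=k-1$ for $\alpha\vDash k$, and the factors equal to $M_1$ contribute only a geometric factor.

Put $x=(\log M_j)/(j-1)$. Since $M_k^{1/k}$ is bounded below, we may assume $j\ge3$ and $x>0$. By convexity, the slopes of $b$ to the right of $j$ are at least
$$\frac{b_j-b_2}{j-2}\ge x+\frac xj+\log j-1-|b_2|.$$
Since $l!/j!\le l^{\,l-j}$, it follows that for $l\ge j$,
$$\log M_l\ge(l-1)x+(l-j)\Big(\frac xj-1-\log\frac lj-|b_2|\Big).$$
If $l\le x$, then $x/j\ge l/j\ge1+\log(l/j)$. Hence
$$\log M_l\ge(l-1)x-l|b_2|\qquad\text{for }j\le l\le l_0:=\max(j,\lfloor x\rfloor).$$
This proves (16) for $k\le l_0$. Since $x\le2l_0$, it also gives $l_0^{-1}\log M_{l_0}\ge x-2-|b_2|$. For $k>l_0$, condition (rai) now yields $\log M_k\ge k(x-C'')$ with $C''$ independent of $j$ and $k$. This proves (16). ∎
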